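\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GHZ}{\mathbf{GHZ}}
\title{\bf Optimal number of Grassmann variables in multi-qubit fermionic coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Entangled multi-qubit states can be written as Berezin integrals of products of fermionic coherent states against a weight function. In the known constructions the {\bf W} state takes one Grassmann variable, while a general $n$-qubit state takes $n$. We determine how many variables are needed. Using odd labels of higher degree, we construct every $n$-qubit state with at most $k$ excitations from at most $(k-1)\log_2(n/k)+8k$ variables, which is optimal up to $O(k)$ for almost every state. For Dicke states the optimum is $\lfloor k/2\rfloor\log_2(n/k)+O(k)$. We find the trade-off with the number of superposed products to the same accuracy, the exact optimum for two excitations at almost all ranks, and the order of growth for multi-level {\bf GHZ} states. The bosonic case is treated for comparison.

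{\bf PACS Index: 03.65.Ud}
\end{abstract}

\section{Introduction}

A fermionic coherent state (FCS) is an eigenstate of the annihilation operator whose eigenvalue, or \emph{label}, is an odd element of a Grassmann algebra \cite{Berezin,CG}. Berezin integration against a weight function turns a product of FCSs into a vector with complex amplitudes, and this vector is in general entangled.

Najarbashi and Maleki \cite{NM1} obtained the Bell, {\bf W}, {\bf GHZ} and several biseparable states in this way. They observed that one Grassmann variable gives the $n$-qubit {\bf W} state, whereas their {\bf GHZ} construction takes $n$. The method was later extended to cluster type and multi-level states \cite{NM2} and to pseudo-Hermitian systems \cite{NFN}, and commuting Grassmann variables were related to Dicke states in \cite{DG}. The qubit constructions of \cite{NM1,NM2} use labels that are linear in the generators. For a general state we know of no earlier bound better than the $n$ variables supplied by the completeness of FCSs \cite{CG}.

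Our purpose is to find the least number $g_r(\psi)$ of generators with which a state $\psi$ is a sum of $r$ integrated products of FCSs. Put $g=g_1$ and $[x]_+=\max(x,0)$. The main results hold for all $1\le k\le n$ and $r\ge1$.
\begin{itemize}
\item Every $n$-qubit state with at most $k$ excitations satisfies
\[
g_r(\psi)\le\big[(k-1)\log_2(n/k)-\log_2r\big]_++8k .
\]
For almost every such state this is optimal up to $8k+\log_2k$ (Theorem~\ref{thm:all}).
\item The Dicke state $D_{n,k}$ satisfies
\[
0\le g_r(D_{n,k})-\big[\lfloor k/2\rfloor\log_2(n/k)-\log_2r\big]_+\le6k
\]
(Theorem~\ref{thm:dicke}).
\end{itemize}
For $k\ge2$, a single product with linear labels needs at least $n-1$ generators in both cases. The saving is therefore exponential for fixed $k$. We also compute $g$ exactly for two-excitation states of almost every rank (Theorem~\ref{thm:two}), and up to an absolute constant factor for multi-level {\bf GHZ} states (Theorem~\ref{thm:ghz}).

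It is known that $k$ fermions in $n$ modes can be stored in about $\log_2\binom nk$ qubits \cite{HNAW,CS}. Such encodings do not solve the present problem. They sort or enumerate the occupied modes, whereas here each mode has one fixed label and the labels can only be multiplied. We borrow the splitting of an index into high and low bits from Elias and Fano \cite{Elias,Fano}, which was also used for fermions in \cite{CS}. The new ingredient is Lemma~\ref{lem:sort}, by which multiplication alone detects whether a list is sorted. Its use of sums of squares is in the spirit of Behrend \cite{Behrend}. The lower bounds use standard tools: dimension counting, ranks of flattenings (see \cite{RS,WWLL} for recent fermionic applications) and slice rank \cite{Tao}.

Section 2 sets up FCSs with general odd labels. Section 3 gives the constructions and proves their optimality, beginning with the simplest states. Section 4 treats the bosonic analogue, and Section 5 concludes.

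\section{Coherent states with odd Grassmann labels}

Let $\Lambda_m$ be the complex Grassmann algebra on $\theta_1,\dots,\theta_m$, and write $[m]=\{1,\dots,m\}$. For $m\ge1$ the even and odd parts of $\Lambda_m$ both have dimension $2^{m-1}$. Even elements are central, and odd elements anticommute. The Berezin integral $\int$ extracts the coefficient of $\theta_1\cdots\theta_m$. For a signed monomial $y$, let $y^\vee$ be the complementary signed monomial with $\int yy^\vee=1$. Then $\int y'y^\vee=0$ for every monomial $y'\ne\pm y$. Hence every linear functional on $\Lambda_m$ has the form $\int w\,(\cdot)$ for some weight $w\in\Lambda_m$.

As in \cite{NM1}, odd elements commute with $|0\rangle$ and anticommute with $|1\rangle$ and with the annihilation operator $\hat a$. Every odd $\eta$ has $\eta^2=0$, so
\begin{equation}
|\eta\rangle=|0\rangle-\eta|1\rangle\qquad\text{satisfies}\qquad \hat a|\eta\rangle=\eta|\eta\rangle .
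\end{equation}
We omit the normalization $\exp(-\eta^*\eta/2)$. It is even and invertible, so it can be absorbed in the weight, and generators that occur only in the weight can then be integrated out. A conjugate $\theta^*$ that occurs in a label counts as a separate generator.

Write a nonzero $n$-qubit vector as $|\psi\rangle=\sum_{S\subseteq[n]}\psi_S|S\rangle$, where $S$ is the set of excited qubits. We define $g_r(\psi)$ as the least $m$ for which
\begin{equation}\label{rep}
|\psi\rangle=\sum_{\nu=1}^r\int w_\nu\,|\eta^{(\nu)}_1\rangle|\eta^{(\nu)}_2\rangle\cdots|\eta^{(\nu)}_n\rangle
\end{equation}
with odd labels and arbitrary weights in $\Lambda_m$. The normalization of $\psi$ plays no role. Our lower bounds allow a different weight in each term. Our constructions of states with a fixed number of excitations use one common weight, as in \cite{NM1}.

Let $\eta_S$ denote the product of the $\eta_i$, $i\in S$, in increasing order.

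\begin{lemma}\label{lem:form}
A representation \eqref{rep} exists in $\Lambda_m$ if and only if there are odd elements $\eta^{(\nu)}_i$ and linear functionals $L_\nu$ on $\Lambda_m$ such that
\begin{equation}\label{func}
\psi_S=\sum_{\nu=1}^rL_\nu\big(\eta^{(\nu)}_S\big)\qquad\text{for all }S\subseteq[n].
\end{equation}
\end{lemma}
\begin{proof}
Moving the labels to the left gives $|\eta_1\rangle\cdots|\eta_n\rangle=\sum_S\epsilon_S\,\eta_S|S\rangle$ with $\epsilon_S=(-1)^{|S|(|S|+1)/2}$. Let $\tau$ be the linear map that reverses products and fixes the generators. It is a parity-preserving involution. For $\eta_i'=-\tau(\eta_i)$ we have $\eta'_S=\epsilon_S\tau(\eta_S)$. Thus the invertible substitution $(\eta,L)\mapsto(\eta',L\circ\tau)$ removes the signs.
\end{proof}

We use the form \eqref{func} from now on. The choice $\eta_i=\theta_i$ shows that $g_r\le n$. A product of more than $m$ odd elements vanishes, so
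\begin{equation}\label{deg}
g_r(\psi)\ge\max\{|S|:\psi_S\ne0\}.
\end{equation}
In particular the qubit {\bf GHZ} state needs exactly $n$ generators. A state with at most one excitation needs at most one, by taking $\eta_i=\psi_{\{i\}}\theta$, $L(\theta)=1$ and $L(1)=\psi_\emptyset$. These are the two extremes found in \cite{NM1}.

Let $V$ have basis $x_1,\dots,x_n$, and regard $\psi$ as the functional on the exterior algebra of $V$ with $\psi(x_S)=\psi_S$. A state with exactly $k$ excitations is then an alternating $k$-form. Extending $x_i\mapsto\eta_i^{(\nu)}$ linearly, \eqref{func} becomes
\begin{equation}\label{inv}
\psi(v_1\cdots v_q)=\sum_\nu L_\nu\big(\eta^{(\nu)}(v_1)\cdots\eta^{(\nu)}(v_q)\big).
\end{equation}
We may therefore use any basis of $V$, and $g_r$ cannot increase when $\psi$ is pulled back along a linear map.

The case of linear labels is elementary. Let $K=\{v\in V:\psi(vy)=0\text{ for all }y\}$ and $\rho(\psi)=n-\dim K$. This is the rank of the fermionic one-particle density matrix of $\psi$. The Dicke state is $|D_{n,k}\rangle=\sum_{|S|=k}|S\rangle$.

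\begin{proposition}\label{prop:lin}
For $r=1$ and labels linear in the generators, the least number of generators is $\rho(\psi)$. If $2\le k\le n$, then $\rho\ge n-1$ for $D_{n,k}$ and for almost every state with $k$ excitations.
\end{proposition}
\begin{proof}
The kernel of $\eta$ lies in $K$, so $m\ge\rho$. Conversely, $\psi$ factors through the exterior algebra of $V/K$, which has $\rho$ generators.

For $D=D_{n,k}$, take $v=\sum v_ix_i\in K$ and a set $S$ of size $k-2$ avoiding $i$ and $i+1$. Then
\[
0=D(v\,x_{S\cup\{i\}})-D(v\,x_{S\cup\{i+1\}})=\pm(v_i+v_{i+1}).
\]
Hence $\dim K\le1$. This is a Zariski-open condition, so it holds for almost every state.
\end{proof}

\section{Entangled states from few generators}

\subsection{Two-excitation states}

We begin with $D_{n,2}$, which is the skew form $\omega$ with $\omega(x_i,x_j)=1$ for $i<j$. Let $N=\lfloor n/2\rfloor$. Define a new basis $e_1,f_1,\dots,e_N,f_N$ by
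\begin{equation}\label{darboux}
x_{2t-1}=e_t+z_t,\qquad x_{2t}=f_t+z_t,\qquad z_t=\sum_{s<t}(f_s-e_s),
\end{equation}
completed for odd $n$ by $x_n=e_0+z_{N+1}$. The form $\sum_te_t^*\wedge f_t^*$ takes the value $1$ on every pair $(x_i,x_j)$ with $i<j$. Thus
\begin{equation}\label{omega}
\omega=\sum_{t=1}^Ne_t^*\wedge f_t^* .
\end{equation}

For $n=7$, linear labels need six generators. Consider instead $\eta(e_0)=0$, $\eta(e_t)=\theta_t$ for $t=1,2,3$, and
\[
\eta(f_1)=\theta_2\theta_3\theta_4,\qquad\eta(f_2)=\theta_3\theta_1\theta_4,\qquad\eta(f_3)=\theta_1\theta_2\theta_4 .
\]
Then $\int\eta(v)\eta(v')=\omega(v,v')$. Products of four labels vanish, and products of zero, one or three labels have integral zero. So four generators and a constant weight give $D_{7,2}$. The same idea yields the exact optimum in general.

\begin{theorem}\label{thm:two}
For even $m\ge6$, let $R(m)$ be the number of subsets of $[m]$ whose size is odd and lies strictly between $m/4$ and $3m/4$. If $\psi$ has exactly two excitations and $2^{m-3}<\rho(\psi)\le R(m)$, then $g(\psi)=m$.
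\end{theorem}
\begin{proof}
The monomials counted by $R(m)$ are closed under complementation. So $\int yy'$ is a nondegenerate skew form on their span. The skew form $\psi$ has rank $\rho\le R(m)$, and is therefore its pull-back along some linear map $\eta$. Products of four or more labels have degree above $m$ and vanish. The integrals of $1$ and of odd elements are zero. Hence $g\le m$.

Suppose that $m-1$ generators suffice, so that $\psi(vv')=\int w\,\eta(v)\eta(v')$ in $\Lambda_{m-1}$. Only the odd part of $w$ contributes, so assume that $w$ is odd. Then $\rho$ is at most the rank of $y\mapsto wy$ on the odd part of $\Lambda_{m-1}$. If $w$ has a nonzero linear term, a parity-preserving automorphism takes $\theta_1$ to $w$, and this rank equals $2^{m-3}$. Such $w$ are dense and rank is lower semicontinuous, so the rank is at most $2^{m-3}$ for every odd $w$. This contradicts $\rho>2^{m-3}$.
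\end{proof}

Since $R(m)/2^{m-1}\to1$, the theorem covers all ranks outside a set of density zero. For example, $g(D_{n,2})$ equals $6$ for $10\le n\le21$, equals $8$ for $34\le n\le113$, and equals $10$ for $130\le n\le493$.

\subsection{Antisymmetrization and sorting}

Two lemmas carry the construction to any number of excitations. We say that a $k$-linear form $T$ on $V$ is \emph{computed in} $\Lambda_m$ if
\[
T(v_1,\dots,v_k)=L\big(\phi_1(v_1)\cdots\phi_k(v_k)\big)
\]
for a functional $L$ and linear maps $\phi_j$ from $V$ to the \emph{even} part of $\Lambda_m$. Put
\[
(\Alt T)(v_1\cdots v_k)=\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,T(v_{\pi(1)},\dots,v_{\pi(k)}).
\]
Wedge products are normalized so that $\Alt(\chi_1\otimes\dots\otimes\chi_k)=\chi_1\wedge\dots\wedge\chi_k$.

\begin{lemma}\label{lem:alt}
If $T$ is a sum of at most $r$ forms, each $k$-linear and computed in $\Lambda_m$, then $g_r(\Alt T)\le m+k$.
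\end{lemma}
\begin{proof}
It suffices to treat one term. Adjoin generators $\xi_1,\dots,\xi_k$ and take the odd labels $\eta(v)=\sum_j\xi_j\phi_j(v)$. Since the $\phi_j(v)$ are central,
\[
\eta(v_1)\cdots\eta(v_k)=\xi_1\cdots\xi_k\det\big[\phi_j(v_i)\big].
\]
Use the functional that sends $\xi_1\cdots\xi_k\,y$ to $L(y)$ and kills all monomials of lower degree in $\xi$. It gives $\Alt T$ on products of $k$ labels. It gives zero on products of $q\ne k$ labels, which have degree $q$ in $\xi$.
\end{proof}

Now fix positive integers $A$ and $q$. Take generators $\alpha_2,\dots,\alpha_{A+q}$ and $\beta_3,\dots,\beta_{A+2q}$, which number $2A+3q-3$ in all. Define the even elements
\begin{equation}\label{u}
u_j(a)=\alpha_{a+j}\,\beta_{a+2j},\qquad U(\mathbf a)=\prod_{j=1}^qu_j(a_j),\qquad\mathbf a\in[A]^q .
\end{equation}

\begin{lemma}\label{lem:sort}
If $\mathbf a$ is nondecreasing, then $U(\mathbf a)\ne0$, and $U(\mathbf a')\ne\pm U(\mathbf a)$ for every other $\mathbf a'\in[A]^q$, sorted or not. Consequently, for every function $H$ on $[A]^q$ supported on nondecreasing sequences, there is a functional $L_H$ with $L_H(U(\mathbf a))=H(\mathbf a)$ for all $\mathbf a\in[A]^q$.
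\end{lemma}
\begin{proof}
The sequences $(a_j+j)$ and $(a_j+2j)$ are strictly increasing, so $U(\mathbf a)\ne0$. Suppose that $U(\mathbf a')=\pm U(\mathbf a)$. Then $(a'_j+j)$ is a permutation of $(a_j+j)$, and $(a'_j+2j)$ is a permutation of $(a_j+2j)$. Equating sums of squares gives
\[
\sum_j(a_j'^2+2ja'_j)=\sum_j(a_j^2+2ja_j),\qquad\sum_j(a_j'^2+4ja'_j)=\sum_j(a_j^2+4ja_j).
\]
Subtracting, we get $\sum ja'_j=\sum ja_j$, and so $\sum j(a'_j+j)=\sum j(a_j+j)$. Among the permutations $(c_j)$ of a strictly increasing sequence, only the increasing one maximizes $\sum jc_j$. Hence $\mathbf a'=\mathbf a$.

Finally, define $L_H$ to be $H(\mathbf a)$ on $U(\mathbf a)$ for nondecreasing $\mathbf a$, and zero on all remaining monomials.
\end{proof}

In the next two subsections we write
\begin{equation}\label{ell}
\lambda=\log_2(n/k),\qquad\ell=\lceil\lambda\rceil,\qquad t=\ell-\lambda\in[0,1).
\end{equation}
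By convexity, $t+2^{1-t}\le2$. We split a positive integer $i$ into a high part $a(i)\ge1$ and an $\ell$-bit low part $b(i)$ by
\[
i-1=(a(i)-1)2^\ell+b(i),\qquad0\le b(i)<2^\ell .
\]
A \emph{register} is a set of new generators, disjoint from all those already in use.

\subsection{Arbitrary states with $k$ excitations}

\begin{theorem}\label{thm:all}
Let $1\le k\le n$, $r\ge1$ and $\Delta=[(k-1)\lambda-\log_2r]_+$.
\begin{enumerate}
\item[(a)] Every state with exactly $k$ excitations has $g_r\le\Delta+7k$. Every state with at most $k$ excitations has $g_r\le\Delta+8k$.
\item[(b)] There is a proper algebraic subset $Z$ of the $k$-excitation space, independent of $r$, such that $g_r(\psi)\ge\Delta-\log_2k$ whenever the $k$-excitation component of $\psi$ lies outside $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), the case $k=1$ was settled in Section 2. Let $k\ge2$ and $q=k-1$.

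\textbf{Step 1: one product.} Let $\psi$ have exactly $k$ excitations. Define $T(x_{i_1},\dots,x_{i_k})=\psi_{\{i_1,\dots,i_k\}}$ if $i_1<\dots<i_k$, and $0$ otherwise. Then $\Alt T=\psi$.

Take the generators in \eqref{u} with $A=\lceil n/2^\ell\rceil$, and $q$ registers of $\ell+1$ generators each. List the $2^\ell$ even monomials of register $j$ as $y_{j,b}$, $0\le b<2^\ell$. If necessary, add one generator to make the total number even. For $j\le q$ and $I=(i_1,\dots,i_q)$, put
\[
\phi_j(x_i)=u_j(a(i))\,y_{j,b(i)},\qquad Y(I)=\prod_{j=1}^q\phi_j(x_{i_j}).
\]
If $I$ is increasing, its high parts are nondecreasing, so $Y(I)$ is a nonzero signed monomial. No other sequence gives this monomial up to sign, because Lemma~\ref{lem:sort} recovers the high parts and the registers recover the low parts. Thus $\int Y(I')Y(I)^\vee=\delta_{I'I}$ for every sequence $I'$. Since $Y(I)^\vee$ is even, we may set
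\[
\phi_k(x_i)=\sum_{i_1<\dots<i_q<i}\psi_{\{i_1,\dots,i_q,i\}}\,Y(i_1,\dots,i_q)^\vee .
\]
Then $\int\phi_1(x_{i_1})\cdots\phi_k(x_{i_k})=T(x_{i_1},\dots,x_{i_k})$ for all indices, so $T$ is computed in this algebra.

\textbf{Step 2: superpositions.} Choose integers $0\le\sigma_j\le\ell$, $j\in[q]$, with sum $\sigma=\min(q\ell,\lfloor\log_2r\rfloor)$. Split $T$ into $2^\sigma\le r$ terms by prescribing, for each $j\le q$, the first $\sigma_j$ bits of $b(i_j)$. To compute one term, repeat Step 1 with two changes. Set $\phi_j(x_i)=0$ when $b(i)$ does not have the prescribed bits, and restrict the sum in $\phi_k$ accordingly. Register $j$ now has to distinguish only $2^{\ell-\sigma_j}$ values, so it needs $\sigma_j$ fewer generators. Lemma~\ref{lem:alt} gives
\[
g_r(\psi)\le(2A+3q-3)+\big(q(\ell+1)-\sigma\big)+1+k=(q\ell-\sigma)+2A+5k-6 .
\]
Here $q\ell-\sigma\le\Delta+qt+1$ and $A<k2^{-t}+1$. Therefore
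\[
g_r(\psi)\le\Delta+k(t+2^{1-t})+5k\le\Delta+7k .
\]

\textbf{Step 3: at most $k$ excitations.} Add $k$ qubits and let $P_j=\{n+1,\dots,n+j\}$ for $0\le j\le k$. Let $\psi'$ have amplitude $\psi_S$ on $S\cup P_{k-|S|}$ and zero elsewhere. It has exactly $k$ excitations, and $\psi_S=\sum_j\psi'_{S\cup P_j}$ for all $S\subseteq[n]$. A representation of $\psi'$ therefore gives one of $\psi$, with the same first $n$ labels and the functionals
\[
y\mapsto L_\nu\Big(y\sum_{j=0}^k\eta^{(\nu)}_{P_j}\Big).
\]
Since $\log_2((n+k)/k)\le\lambda+1$, the bound grows by at most $k-1$. This proves (a).

\textbf{Step 4: optimality.} For $m\ge1$, the $k$-excitation component of \eqref{func} is a polynomial function of $r(n+1)2^{m-1}$ numbers. These are the coefficients of the labels and the values of the $L_\nu$ on monomials with the parity of $k$. If $r(n+1)2^{m-1}<\binom nk$, the image lies in a proper algebraic subset. Let $Z$ be the union of $\{0\}$ and these finitely many subsets. Outside $Z$, every representation has $m\ge1$ and
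\[
r2^m\ge\frac2{n+1}\binom nk\ge\frac1n\binom nk=\frac1k\binom{n-1}{k-1}\ge\frac1k\Big(\frac nk\Big)^{k-1}.
\]
Taking logarithms proves (b).
\end{proof}

For fixed $k$, almost every $k$-excitation state thus has $g=(k-1)\log_2n+O(1)$. If $k\to\infty$ and $k=o(n)$, almost every such state has $g=(1+o(1))\log_2\binom nk$.

\subsection{Dicke states}

The Dicke states generalize the {\bf W} state $D_{n,1}$. Their leading coefficient is about half of the generic one.

\begin{theorem}\label{thm:dicke}
Let $1\le k\le n$, $r\ge1$, $p=\lfloor k/2\rfloor$ and $\Delta=[p\lambda-\log_2r]_+$. Then
\[
\Delta\le g_r(D_{n,k})\le\Delta+6k .
\]
\end{theorem}
\begin{proof}
For $k=1$ we have $\Delta=0$ and $g_r=1$. We distinguish two further cases.

\textbf{Case 1: $k=2p\ge2$.} A skew matrix of even order with all entries $1$ above the diagonal has Pfaffian $1$, by induction and expansion along the first row. The value of $\omega^p/p!$ on $x_S$ is such a Pfaffian. Hence
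\begin{equation}\label{agp}
D_{n,2p}=\omega^p/p!\,,
\end{equation}
which is an antisymmetrized geminal power in the sense of \cite{Coleman}.

For the lower bound, let $P$ and $Q$ range over the $p$-subsets of $[N]$. By \eqref{omega} and \eqref{agp}, $D_{n,k}(e_Pf_Q)=\pm\delta_{PQ}$, so this matrix has rank $\binom Np$. By \eqref{inv} it is the sum of the $r$ matrices $L_\nu\big(\eta^{(\nu)}(e_P)\,\eta^{(\nu)}(f_Q)\big)$. Each has rank at most $2^{m-1}$, because all $\eta^{(\nu)}(e_P)$ have the same parity. Thus
\begin{equation}\label{flat}
r2^{m-1}\ge\binom Np\ge\Big(\frac{n-1}k\Big)^p\ge\Big(1-\frac pn\Big)\Big(\frac nk\Big)^p\ge\frac12\Big(\frac nk\Big)^p ,
\end{equation}
and $m\ge\Delta$.

For the upper bound, put $A=\lceil N/2^\ell\rceil$ and group the pairs in \eqref{omega} by their high part:
\[
\omega=\sum_{a=1}^A\omega_a,\qquad\omega_a=\sum_{i\in[N]:\,a(i)=a}e_i^*\wedge f_i^* .
\]
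Apply Lemma~\ref{lem:sort} with $q=2p$ to the following function $H$. On a nondecreasing sequence of the form $(a_1,a_1,\dots,a_p,a_p)$, let $H=\prod_a1/\mu_a!$, where $\mu_a$ is the number of $j$ with $a_j=a$. On all other sequences let $H=0$.

Take $p$ registers, each with $\ell+1$ or $\ell+2$ generators, whichever is even. In register $j$ choose $2^\ell$ distinct even monomials $y_{j,b}$. Their complements $y_{j,b}^\vee$ within the register are even too. Put
\[
\phi_{2j-1}(e_i)=u_{2j-1}(a(i))\,y_{j,b(i)},\qquad\phi_{2j}(f_i)=u_{2j}(a(i))\,y^\vee_{j,b(i)},\qquad i\in[N],
\]
and let these maps vanish on all other basis vectors. Let $L$ be the product of $L_H$ and the Berezin integrals over the registers. Register $j$ forces the arguments in positions $2j-1$ and $2j$ to have equal low parts. The functional $L_H$ forces their high parts to be equal, and to be nondecreasing in $j$. The computed form $T$ therefore satisfies
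\[
\Alt T=\sum_{a_1\le\dots\le a_p}\frac{\omega_{a_1}\wedge\dots\wedge\omega_{a_p}}{\prod_a\mu_a!}=\frac{\omega^p}{p!}\,,
\]
by the multinomial theorem, since two-forms commute.

For general $r$, choose $0\le\sigma_j\le\ell$ with sum $\sigma=\min(p\ell,\lfloor\log_2r\rfloor)$. Split $T$ into $2^\sigma$ terms by prescribing the first $\sigma_j$ bits of the low part in positions $2j-1$ and $2j$. In each term, register $j$ needs at most $\ell-\sigma_j+2$ generators. Lemma~\ref{lem:alt} gives
\[
g_r(D_{n,k})\le(2A+3k-3)+(p\ell-\sigma+2p)+k .
\]
Now $p\ell-\sigma\le\Delta+pt+1$. Also $A<p2^{-t}+1$, because $N\le p2^\lambda$. The total is at most $\Delta+p(t+2^{1-t})+2p+4k\le\Delta+6k$.

\textbf{Case 2: $k=2p+1\ge3$.} For $S\subseteq[n-1]$ we have $D_{n-1,k-1}(x_S)=D_{n,k}(x_Sx_n)$. Absorbing the last label in the functionals shows that $g_r(D_{n,k})\ge g_r(D_{n-1,k-1})$. Since $(n-1)/(k-1)\ge n/k$, the lower bound follows from Case 1.

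For the upper bound let $\chi=\sum_ix_i^*$. An alternating sum of $2p+1$ ones equals $1$, so $D_{n,k}=\chi\wedge D_{n,k-1}$. Take the construction of Case 1 for $D_{n,k-1}$ and prepend the scalar-valued map $\phi_0(v)=\chi(v)$. This costs one more generator in Lemma~\ref{lem:alt}. Since $p\log_2(k/(k-1))<1$, the total is at most $\Delta+1+6(k-1)+1\le\Delta+6k$.
\end{proof}

Superpositions of products with linear labels cannot match this result. For even $k$ and linear labels, each of the $r$ matrices above has rank at most $\binom mp$. Then $r\binom mp\ge\binom Np$, which forces $m\ge Nr^{-1/p}$.

\subsection{Multi-level GHZ states}

Let $k,d\ge2$. Divide $kd$ qubits into $k$ blocks of $d$, and represent level $s$ of a party by exciting only qubit $s$ of its block. The $k$-party, $d$-level {\bf GHZ} state is then
\[
\GHZ_{k,d}=\sum_{s=1}^dx^*_{1s}\wedge\dots\wedge x^*_{ks}.
\]
Let $h$ denote the binary entropy in bits.

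\begin{theorem}\label{thm:ghz}
Put $c=\lceil\log_kd\rceil$. For all $k,d\ge2$,
\[
kc/5\le g(\GHZ_{k,d})\le6kc .
\]
For fixed $k\ge3$, $g(\GHZ_{k,d})=\log_2d/h(1/k)+O(\sqrt{\log d})$.
\end{theorem}

The second statement is a translation of known results. Its rate is that of the conversion of {\bf W} states into {\bf GHZ} states found by Vrana and Christandl \cite{VC}. The first statement is uniform in $k$ and uses Lemma~\ref{lem:sort}.

\begin{proof}
Write $s-1$ with $c$ digits in base $k$, and identify the digits with $[k]$. For each digit use a separate copy of Lemma~\ref{lem:sort}, with $A=q=k$ and $H$ the indicator of the constant sequences. Let $\phi_j(x_{js})$ be the product of the elements $u_j$ belonging to the digits of $s-1$, and let $\phi_j$ vanish on the other blocks. The product of the $c$ functionals computes $\sum_sx^*_{1s}\otimes\dots\otimes x^*_{ks}$. By Lemma~\ref{lem:alt}, $g\le(5k-3)c+k\le6kc$.

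For the lower bound, recall that a \emph{slice} is a function of one of $s_1,\dots,s_k$ times a function of the others. The indicator of $s_1=\dots=s_k$ on $[d]^k$ is not a sum of fewer than $d$ slices \cite{Tao}. In any representation this indicator equals $L(\eta_{1s_1}\cdots\eta_{ks_k})$. Expand the labels in monomials. Each nonzero term involves $k$ disjoint subsets of $[m]$, one of which has size at most $m/k$. Grouping the terms by the first such subset and its position gives slices, so
\begin{equation}\label{slice}
d\le k\sum_{i\le m/k}\binom mi\le k\,2^{mh(1/k)} .
\end{equation}
We have $k\,h(1/k)\le\log_2(ek)\le2.5\log_2k$ and $\log_k(d/k)>c-2$. Hence $2.5m\ge k(c-2)$. Adding $2m\ge2k$, which follows from \eqref{deg}, gives $m\ge kc/5$.

For fixed $k\ge3$ we use the binary case of \cite[Proposition 3.1]{LS}. It states that for large $m$ divisible by $k$ there are at least $2^{mh(1/k)-O(\sqrt m)}$ tuples $(X_{1,s},\dots,X_{k,s})$ of $(m/k)$-element subsets of $[m]$, such that $X_{1,s_1},\dots,X_{k,s_k}$ partition $[m]$ exactly when $s_1=\dots=s_k$. Take $m$ divisible by $2k$, take $L=\int$, and let $\phi_j(x_{js})$ be the even monomial on $X_{j,s}$. Choose the signs in $\phi_1$ so that the diagonal values are $+1$. Lemma~\ref{lem:alt} then gives the upper bound, and \eqref{slice} gives the matching lower bound.
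\end{proof}

A sum of $d$ decomposable $k$-forms is a pull-back of $\GHZ_{k,d}$. So for $k,d\ge2$, any $k$-excitation state with at most $d$ nonzero amplitudes has $g\le6k\lceil\log_kd\rceil$, however large $n$ is.

\section{Comparison with bosonic coherent states}

For bosons the number of variables does not distinguish between states, as the familiar Kronecker substitution shows. Use the unnormalized coherent states $|\gamma\rangle=\sum_j\gamma^j|j\rangle/\sqrt{j!}$. Let $\psi$ be an $n$-mode state with at most $k$ quanta, where $k\ge1$. Put $B=k+1$ and
\[
\gamma_i=z^{B^n+B^{i-1}},\qquad|z|=1 .
\]
In $|\gamma_1\rangle\cdots|\gamma_n\rangle$, the occupation pattern $\mathbf j$ carries the power $z^{E(\mathbf j)}$, where
\[
E(\mathbf j)=|\mathbf j|B^n+\sum_ij_iB^{i-1},\qquad|\mathbf j|=\sum_ij_i .
\]
For $|\mathbf j|\le k$ these exponents are distinct and smaller than $B^{n+1}$. For $|\mathbf j|>k$ they are at least $B^{n+1}$. Consequently
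\[
|\psi\rangle=\oint\frac{dz}{2\pi iz}\,w(z)\,|\gamma_1\rangle\cdots|\gamma_n\rangle,\qquad
w(z)=\sum_{|\mathbf j|\le k}\psi_{\mathbf j}\sqrt{j_1!\cdots j_n!}\;z^{-E(\mathbf j)} .
\]
One complex variable is thus enough for every such state, because its powers are linearly independent. By contrast, $m$ Grassmann variables have only $2^m$ independent monomials. This finiteness is what separates the generic, Dicke and {\bf GHZ} families in Section 3.

\section{Conclusion}

The contrast between {\bf W} and {\bf GHZ} states found in \cite{NM1} is the pair of endpoints of a quantitative law. For a state with at most $k$ excitations, $(k-1)\log_2(n/k)+O(k)$ Grassmann generators always suffice, and they are needed for almost every state. For Dicke states the coefficient $k-1$ becomes $\lfloor k/2\rfloor$. In both cases a superposition of $r$ products saves $\log_2r$ generators, up to $O(k)$, until only $O(k)$ remain. All the representations are exact.

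These results count generators. They do not bound the number of terms in the labels, and they are not preparation protocols. The additive $O(k)$ term remains open. In particular, when $k$ is proportional to $n$ our bounds do not determine the leading constant.

\begin{thebibliography}{99}
\bibitem{Berezin} F. A. Berezin, \emph{The Method of Second Quantization}, Academic Press (1966).
\bibitem{CG} K. E. Cahill and R. J. Glauber, Density operators for fermions, Phys. Rev. A {\bf 59}, 1538 (1999).
\bibitem{NM1} G. Najarbashi and Y. Maleki, Entanglement in multi-qubit pure fermionic coherent states, arXiv:1004.3703.
\bibitem{NM2} G. Najarbashi and Y. Maleki, Entanglement of Grassmannian coherent states for multi-partite $n$-level systems, SIGMA {\bf 7}, 011 (2011).
\bibitem{NFN} G. Najarbashi, M. A. Fasihi, M. Nakahara, F. Mirmasoudi and S. Mirzaei, Entanglement of multipartite fermionic coherent states for pseudo Hermitian Hamiltonians, arXiv:1212.5675.
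\bibitem{DG} M. Daoud and L. Gouba, Generalized Grassmann variables for quantum kit ($k$-level) systems and Barut--Girardello coherent states for $su(r+1)$ algebras, arXiv:1703.00833.
\bibitem{HNAW} B. Harrison, D. Nelson, D. Adamiak and J. Whitfield, Reducing the qubit requirement of Jordan--Wigner encodings of $N$-mode, $K$-fermion systems from $N$ to $\lceil\log_2\binom NK\rceil$, arXiv:2211.04501.
\bibitem{CS} J. Carolan and L. Schaeffer, Succinct fermion data structures, arXiv:2410.04015.
\bibitem{Elias} P. Elias, Efficient storage and retrieval by content and address of static files, J. ACM {\bf 21}, 246 (1974).
\bibitem{Fano} R. M. Fano, On the number of bits required to implement an associative memory, Memorandum 61, Project MAC, MIT (1971).
\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, Proc. Natl. Acad. Sci. USA {\bf 32}, 331 (1946).
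\bibitem{RS} O. Reardon-Smith, Exponential lower bounds on ranks in fermionic and bosonic linear optics, arXiv:2610.03699.
\bibitem{WWLL} F. Wei, K.-W. Wu, Z. Liu and Z.-W. Liu, Robust exponential lower bounds for fermionic and bosonic Gaussian ranks, arXiv:2610.02172.
\bibitem{Tao} T. Tao, A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound, blog post (2016), Lemma 1; see also W. T. Gowers, The slice rank of a direct sum, arXiv:2105.08394.
\bibitem{Coleman} A. J. Coleman, Structure of fermion density matrices. II. Antisymmetrized geminal powers, J. Math. Phys. {\bf 6}, 1425 (1965).
\bibitem{VC} P. Vrana and M. Christandl, Asymptotic entanglement transformation between W and GHZ states, arXiv:1310.3244.
\bibitem{LS} L. M. Lov\'asz and L. Sauermann, A lower bound for the $k$-multicolored sum-free problem in $\mathbb Z_m^n$, arXiv:1804.08837.
\end{thebibliography}
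\end{document}
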